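# Optimal Harvesting of Fermionic Field Entanglement near a Schwarzschild Horizon

Claude

*Autonomous unpublished manuscript*

## Abstract

We study two static Unruh–DeWitt detectors coupled to the scalar density of a massless Dirac field outside a 1+1 Schwarzschild black hole. Working at leading order in the coupling, we optimize over all switching functions with spacelike separated supports. We obtain a necessary and sufficient condition for a given detector to become entangled with some partner. It implies that entanglement can be harvested at every distance from the horizon in the Boulware, Unruh and Hartle–Hawking–Israel (HHI) states. Let $D$ be the tortoise separation in units of the inverse surface gravity, which diverges as the inner detector approaches the horizon. We find that the smallest workable gap of this detector, in units of the local Hawking temperature, is $2D+\log(D^2/2\pi^2)+o(1)$ in the HHI state and $2\log D+\log(2\pi^{-2}\log D)+o(1)$ in the Unruh state. We further show that the optimal concurrence is independent of position in the Boulware state. It is $D^{-2}$ up to powers of $\log D$ in the Unruh state, and $e^{-2D}$ up to powers of $D$ in the HHI state. The Lorentz violating kernels previously used to obtain entanglement near the horizon are shown not to be positive. The existence result is extended to generic detector positions in 3+1 dimensions.

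## 1 Introduction

The entanglement of quantum fields enters most discussions of black hole evaporation and of the fate of information. An observer outside the hole has access to it through localized probes. How much the probes collect depends on the state of the field, on the gravitational redshift, and on the way they are operated. To isolate the role of the black hole, one needs statements that hold for every way of operating them.

The transfer of field entanglement to a pair of probes, now called entanglement harvesting, goes back to [1, 2]. Using superoscillating switching functions, [3] showed that it is possible at any separation in the Minkowski vacuum, and [4] extended this to the Dirac field. For unrestricted local operations, [5] derived distillability from the Reeh–Schlieder property. In the other direction, [6] showed that identical gapless detectors harvest nothing at spacelike separation. For a scalar field and a fixed pair of identical detectors, [7] proved that raising the temperature reduces and eventually removes the entanglement. More recently, [8] optimized the switching in the Minkowski vacuum within finite-dimensional spaces of Hermite functions, and [9] found an exact test for the entangling gaps of a Gaussian-switched pair in de Sitter space.

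For black holes, [10] found that static detectors fail to become entangled within a certain distance of a BTZ horizon. This region, called the entanglement shadow, was later found for rotating BTZ black holes [11] and in 1+1 Schwarzschild spacetime [12, 13]. These studies use a scalar field and Gaussian switching. Gaussian tails leave the detectors in causal contact, so part of their entanglement can come from communication [14].

The closest work to ours is that of Dubey and Kolekar [15], who treated a Dirac field with the scalar density coupling of [16, 17]. Their numerical results, for Gaussian switching and selected gaps, show a concurrence that is largest in the Boulware state and smallest in the HHI state. Near the horizon the Unruh and HHI results are alike, and both vanish unless a Lorentz violating coupling is used. This leaves open whether the shadow can be avoided with the ordinary coupling, what that costs, and whether the ordering of the states survives optimization. We answer these three questions analytically for causally disconnected detectors.

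Section 2 recalls the two-point functions. Section 3 introduces the detectors, gives the spectra that govern them, and examines the Lorentz violating kernels. Section 4 presents the exact harvesting criterion and its first consequences. Section 5 gives the critical gap and the optimal concurrence near the horizon, and section 6 discusses the results. The proofs are in the appendices. We set $\hbar=c=k_B=1$, and write $\lesssim$, $\gtrsim$ and $\asymp$ for bounds that hold up to positive numerical constants.

## 2 QFT outside the horizon

We first fix the geometry and recall the correlations of the scalar density in the three states.

### 2.1 Static worldlines

The exterior metric is $ds^2=N^2(-dt_S^2+dr_*^2)$, with $N=\sqrt{1-R_s/r}$ and $r_*=r+R_s\log(r/R_s-1)$. Using the surface gravity $\kappa=1/(2R_s)$, we define dimensionless coordinates $t=\kappa t_S$, $u=t-\kappa r_*$ and $v=t+\kappa r_*$.

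Detectors A and B sit at $r_A<r_B$. Events on their worldlines are spacelike separated when $|t_A-t_B|<D$, where

$$
D=\kappa(r_{*B}-r_{*A})=\log\frac1{N_A}+\kappa r_{*B}-\frac12+o(1). \tag{1}
$$

The last form holds as $r_A\to R_s$. At fixed $r_B$, the near horizon limit is therefore $D\to\infty$. In this limit the proper distance of A from the horizon is $z_A\simeq2R_sN_A$.

### 2.2 The three vacua

Let $O=\kappa^{-1}N:\!\bar\psi\psi\!:$. In our coordinates the Lorentz invariant two-point functions of [15] read

$$
W(x,x')=\langle O(x)O(x')\rangle=-\frac{1}{2\pi^2\,s_{\rm out}(\Delta u-i0)\,s_{\rm in}(\Delta v-i0)}. \tag{2}
$$

Here $s(z)=z$ for an empty sector and $s(z)=2\sinh(z/2)$ for a thermal one. Both sectors are empty in the Boulware state and both are thermal in the HHI state. In the Unruh state only the outgoing sector is thermal.

## 3 Detector formalism

Detector $j$ is a two-level system with proper gap $\Omega_j\ge0$, prepared in its ground state. Its interaction is

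$$
H_j\,d\tau_j=\lambda\chi_j(t)\left(\sigma_j^+e^{iE_jt}+\sigma_j^-e^{-iE_jt}\right)O(t,r_j)\,dt,\qquad 2\pi E_j=\frac{\Omega_j}{T_j}, \tag{3}
$$

where $T_j=\kappa/(2\pi N_j)$ is the local Hawking temperature.

We call a protocol *admissible* if each $\chi_j$ is a nonzero, compactly supported Lipschitz function with $0\le\chi_j\le1$, and the two supports are spacelike separated. The diameters $\ell_j$ of the supports then obey $\ell_A+\ell_B<2D$. All entanglement produced by such a protocol comes from the field.

Put $f_j=\chi_je^{iE_jt}$ and $O_j(f)=\int f(t)O(t,r_j)\,dt$. With a factor $\lambda^2$ removed, the leading entries of the detectors' density matrix are [2, 15]

$$
\mathcal L_{ij}=\langle O_i(f_i)^\dagger O_j(f_j)\rangle,\qquad \mathcal M=-\langle O_A(f_A)O_B(f_B)\rangle .
$$

No time ordering is needed in $\mathcal M$, because the two operators commute.

### 3.1 Transition rate and cross spectrum

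We use the convention $\hat f(\omega)=\int f(t)e^{-i\omega t}dt$. The transform of $W$ along one worldline is the transition rate $F(\omega)$. We denote by $F_{AB}(\omega)$ its transform in $t_A-t_B$ between the two worldlines. Then

$$
\mathcal L_{jj}=\mathcal L[f_j]:=\int\frac{d\omega}{2\pi}F(\omega)|\hat f_j(\omega)|^2,\qquad
\mathcal M=-\int\frac{d\omega}{2\pi}F_{AB}(\omega)\hat f_A(-\omega)\hat f_B(\omega). \tag{4}
$$

The rates are (compare [15])

$$
F^{\rm Boul}=\frac{\max(-\omega,0)}{\pi},\qquad
F^{\rm Unruh}=\frac{\log(1+e^{-2\pi\omega})}{2\pi^2},\qquad
F^{\rm HHI}=\frac{\omega}{\pi(e^{2\pi\omega}-1)}. \tag{5}
$$

All three are convex and non-increasing. The quantity that competes with $F$ is

$$
S(\omega):=\frac{|F_{AB}(-\omega)|^2}{F(-\omega)},
$$

taken to be zero where the denominator vanishes. Appendix A gives

$$
S^{\rm Boul}=\Theta(\omega)\frac{\sin^2\omega D}{\pi\omega D^2},\qquad
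S^{\rm HHI}=\frac{\sin^2\omega D}{\pi\omega(1-e^{-2\pi\omega})\sinh^2D}, \tag{6}
$$

and, for $\omega\ge1$ and uniformly in $D$,

$$
S^{\rm Unruh}=\frac{\left|e^{-2i\omega D}-D/\sinh D\right|^2+\mathcal O(e^{-2\pi\omega})}{4\pi\omega D^2}. \tag{7}
$$

It also shows that $S(\omega)\le k$ for all $\omega$ and $D$, where

$$
k^{\rm Boul}=\frac{3}{4\pi D},\qquad k^{\rm Unruh}=\frac2{D^2},\qquad k^{\rm HHI}=\frac{D(D+2\pi)}{2\pi^2\sinh^2D}. \tag{8}
$$

### 3.2 Status of the anti-Hawking effect

In [15], entanglement of static detectors near the horizon is attributed to an anti-Hawking effect. That effect is obtained with modified kernels built from a static 2-bein. On one static worldline they are

$$
W'^{\,\rm HHI}=W^{\rm HHI}\cosh t=W^{\rm HHI}-\frac1{4\pi^2},\qquad
W'^{\,\rm Unruh}=-\frac{\coth\frac12(t-i0)}{4\pi^2(t-i0)}. \tag{9}
$$

Neither kernel is of positive type. For the first, take $\chi=e^{-t^2/2b^2}$ with fixed proper width $\tau_0$ and fixed gap $\Omega$, so that $b=\kappa\tau_0/N_A$. The excitation probability is proportional to

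$$
\mathcal L'=\mathcal L-\frac{b^2}{2\pi}e^{-\Omega^2\tau_0^2}.
$$

Since $F\lesssim1+|\omega|$, we have $\mathcal L=\mathcal O(b)$. Hence $\mathcal L'$ is negative sufficiently near the horizon.

For the second kernel and $\omega>0$, the poles at $t=-2\pi in$ give the transition rate

$$
-\frac1{2\pi^2}\sum_{n\ge1}\frac{e^{-2\pi n\omega}}{n}=\frac{\log(1-e^{-2\pi\omega})}{2\pi^2}<0,
$$

which has the opposite sign to the rate reported in [15].

The kernels (9) therefore cannot be two-point functions of a Hermitian operator, and a concurrence computed from them does not establish entanglement. From here on we use only Eq. (2).

## 4 Entanglement harvesting with arbitrary switching

We now introduce the entanglement measure and carry out the optimization over detector B exactly.

### 4.1 Entanglement measure

The leading order concurrence is $\lambda^2\mathcal C$, with

$$
\mathcal C=2\max\left[0,\ |\mathcal M|-\sqrt{\mathcal L_{AA}\mathcal L_{BB}}\right]. \tag{10}
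$$

This is the expression used in [15]. Since $O$ is not a Gaussian field, we check in Appendix A that it misses no contribution of the same order.

### 4.2 An exact criterion

Fix the gap and the switching of A. Let $I$ be any open interval on the worldline of B that is spacelike to the support of $\chi_A$. Appendix B proves that, in each of the three states,

$$
\sup_{\Omega_B,\ {\rm supp}\,\chi_B\subset I}\frac{|\mathcal M|^2}{\mathcal L_{BB}}=\mathcal S_A:=\int\frac{d\omega}{2\pi}S(\omega)|\hat f_A(\omega)|^2 . \tag{11}
$$

The right-hand side does not depend on $I$. Consequently, **A has an admissible partner with $\mathcal C>0$ if and only if**

$$
\int dp\,\big[S(E_A+p)-F(E_A+p)\big]\,|\hat\chi_A(p)|^2>0. \tag{12}
$$

Because $|\hat\chi_A|$ is even and $F$ is convex, $\mathcal L_{AA}\ge F(E_A)\|\chi_A\|_2^2$. Also $\mathcal S_A\le k\|\chi_A\|_2^2$. This gives an explicit obstruction at every separation:

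$$
F(E_A)\ge k\quad\Longrightarrow\quad\mathcal C=0\ \text{ for all admissible protocols with this }E_A. \tag{13}
$$

### 4.3 Harvesting at every radius

Fix any $D>0$ and any smooth $\chi_A$ with $\ell_A<2D$. As $E_A\to\infty$, Eq. (5) shows that $\mathcal L_{AA}$ decays faster than every power of $E_A$. By Eqs. (6) and (7), $E_A\mathcal S_A$ stays bounded away from zero, because $\sin^2\omega D$ averages to $1/2$ and $D/\sinh D<1$. Condition (12) therefore holds at all large gaps.

Thus **entanglement can be harvested between any two distinct exterior radii, in all three states, and within arbitrarily short spacelike windows**. By the modulation argument of Appendix B, one may even take $\Omega_A=\Omega_B$.

The same conclusion holds for the massless Dirac field in 3+1 Schwarzschild spacetime, as Appendix E shows. For a fixed position of B, the proof there omits at most a closed set of positions of A. This set has measure zero and meets the radial line through B only in isolated points.

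## 5 Near horizon entanglement

Harvesting is possible at every radius, but it becomes harder as A is lowered. We now determine the gap that is needed and the concurrence that can be reached.

### 5.1 The critical gap

Define

$$
\Lambda^{\rm HHI}(D)=2D+\log\frac{D^2}{2\pi^2},\qquad
\Lambda^{\rm Unruh}(D)=2\log D+\log\frac{2\log D}{\pi^2}. \tag{14}
$$

Appendix C proves that for every $\delta>0$ there is a $D_0$ such that, for $D>D_0$,

$$
\begin{aligned}
\Omega_A/T_A\le\Lambda(D)-\delta\quad&\Longrightarrow\quad \mathcal C=0\ \text{ for every admissible protocol with this }\Omega_A,\\
\Omega_A/T_A\ge\Lambda(D)+\delta\quad&\Longrightarrow\quad \mathcal C>0\ \text{ for some admissible protocol with this }\Omega_A.
\end{aligned} \tag{15}
$$

In the Boulware state, at any $D$, harvesting is impossible if $E_AD\le(\pi-3)/4$. It is possible whenever $E_AD$ exceeds a numerical constant.

A detector of given gap therefore has a shadow that no admissible switching and no choice of $\Omega_B$ can remove. To find its thickness, fix $r_B$, let $\Omega_AR_s\to\infty$, and use Eq. (1) with $E_A\simeq\Omega_Az_A$. The edge of the shadow lies at the proper distance

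$$
z^{\rm HHI}\simeq\frac{\log(\Omega_AR_s)}{\pi\Omega_A},\qquad
z^{\rm Unruh}\simeq\frac{\log\log(\Omega_AR_s)}{\pi\Omega_A},\qquad
z^{\rm Boul}\asymp\frac1{\Omega_A\log(\Omega_AR_s)}. \tag{16}
$$

### 5.2 The optimal concurrence

Let $\mathcal C_{\max}(D)$ be the supremum of $\mathcal C$ over all gaps and all admissible switching functions. Appendix D proves that, for every $D>0$,

$$
\mathcal C_{\max}^{\rm Boul}=c_0,\qquad 0<c_0\le\frac3{8\pi}, \tag{17}
$$

where $c_0$ is independent of $r_A$, $r_B$ and $R_s$. For large $D$ it proves

$$
\frac1{D^2\log^7D}\ \lesssim\ \mathcal C_{\max}^{\rm Unruh}\ \lesssim\ \frac{\log D}{D^2}, \tag{18}
$$

$$
D^{-7}e^{-2D}\ \lesssim\ \mathcal C_{\max}^{\rm HHI}\ \lesssim\ D^3e^{-2D}. \tag{19}
$$

The lower bounds in (18) and (19) come from explicit switching functions, and they remain valid under the restriction $\Omega_A=\Omega_B$.

In terms of $\xi=1-R_s/r_A\to0$ at fixed $r_B$, these bounds fix the exponents:

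$$
\mathcal C_{\max}^{\rm Unruh}=\left(\log\frac1\xi\right)^{-2+o(1)},\qquad
\mathcal C_{\max}^{\rm HHI}=\xi^{\,1+o(1)}. \tag{20}
$$

In particular, near the horizon,

$$
\mathcal C_{\max}^{\rm Boul}\gg\mathcal C_{\max}^{\rm Unruh}\gg\mathcal C_{\max}^{\rm HHI}>0. \tag{21}
$$

One can understand these rates from Eq. (2). Close to the outgoing light ray from A to B, the correlation is proportional to the ingoing factor $1/s_{\rm in}(2D)$. This factor is $1/(2D)$ in the Unruh state and $1/(2\sinh D)$ in the HHI state. The optimal concurrence is its square, up to logarithms. In the Boulware state no thermal scale limits the useful duration of the interaction, and longer windows compensate exactly for the separation.

## 6 Discussion

We optimized the harvesting of fermionic entanglement by static detectors over all causally disconnected protocols. The ordering of the three states seen numerically in [15] holds near the horizon for the optimal protocols, with ratios that diverge. The resemblance between the Unruh and HHI states does not survive optimization, since the loss is logarithmic in $r_A-R_s$ for the first and a power law for the second.

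The results separate the roles of redshift and radiation. In the Boulware state, redshift raises the proper gap that is needed but leaves the optimal concurrence unchanged. Outgoing radiation makes the optimal concurrence decay, and ingoing radiation makes it decay much faster. No radius is inaccessible, and no violation of Lorentz symmetry is required. This is compatible with the thermal obstruction of [7], where the protocol is held fixed as the temperature rises.

All our statements concern the coefficient of $\lambda^2$ for pointlike detectors. The range of $\lambda$ in which this term dominates can depend on the protocol. The second half of (15) allows B its own gap, so for identical detectors we have proved only that this threshold is necessary and that some finite common gap suffices. We have not determined $c_0$ or the exact logarithmic factors in (18) and (19). Freely falling detectors, and the analogues of (14) and (20) in 3+1 dimensions, remain open.

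## Appendix A: Computing the spectra and the concurrence

**Spectra.** Each factor in Eq. (2) has the representation

$$
\frac1{2\pi i\,s(t-i0)}=\int\frac{dp}{2\pi}\,n(p)e^{ipt}.
$$

Here $n=\Theta(-p)$ for an empty sector, and $n=n_F:=(e^{2\pi p}+1)^{-1}$ for a thermal one. Between the worldlines $\Delta u=t+D$ and $\Delta v=t-D$, with $t=t_A-t_B$. Hence

$$
F_{AB}(\omega)=\frac{e^{-i\omega D}}{\pi}\int dp\;n_{\rm out}(p)\,n_{\rm in}(\omega-p)\,e^{2ipD}. \tag{22}
$$

Setting $D=0$ gives Eq. (5), and clearly $|F_{AB}|\le F$. Exchanging the detectors conjugates $F_{AB}$ and leaves $S$ unchanged.

In the Boulware state, Eq. (22) gives $|F_{AB}|=\Theta(-\omega)|\sin\omega D|/(\pi D)$, and hence Eq. (6). The bound (8) follows from $\sin^2y\le3y/4$ for $y\ge0$. Indeed, at a local maximum of $\sin^2y/y$ one has $\tan y=2y$. This forces $y>1.15$, and the value there is $4y/(1+4y^2)<3/4$.

In the HHI state, the function on one worldline is $W(t)=(4\pi^2)^{-1}\partial_t\coth\frac12(t-i0)$. The subtraction formula for $\coth$ shows that the function between the worldlines is $(2\sinh D)^{-1}\int_{-D}^DW(t+t')\,dt'$. Therefore

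$$
F_{AB}(\omega)=F(\omega)\frac{\sin\omega D}{\omega\sinh D},
$$

which gives Eq. (6). The bound (8) follows from $F\le1/(2\pi^2)+|\omega|/\pi$ and $\sin^2(\omega D)/\omega^2\le\min(D^2,D/|\omega|)$.

In the Unruh state, an integration by parts in Eq. (22) yields

$$
S(\omega)=\frac{|J|^2}{2D^2\log(1+e^{2\pi\omega})},\qquad
J=n_F(-\omega)e^{-2i\omega D}+\int_{-\omega}^\infty n_F'(p)e^{2ipD}dp .
$$

We have $|J|\le2n_F(-\omega)$ and $\log(1+e^{2\pi\omega})\ge n_F(-\omega)$, so $S\le2/D^2$. The integral extended to the whole line equals $-D/\sinh D$, and the omitted part is at most $e^{-2\pi\omega}$ in modulus. This gives Eq. (7).

**Concurrence.** The symmetry $O\to-O$ makes the detectors' density matrix an X-shaped matrix. Its concurrence is twice the largest of $0$, $|\rho_{14}|-\sqrt{\rho_{22}\rho_{33}}$ and $|\rho_{23}|-\sqrt{\rho_{11}\rho_{44}}$ [18]. We must show that the last entry is not positive at order $\lambda^2$.

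To leading order $\rho_{44}=\lambda^4\|O_A(f_A)O_B(f_B)\Psi\|^2$, where $\Psi$ is the state vector of the field. Splitting the Dirac field into two Majorana fields writes $O$ as a sum of two independent, identical copies of zero mean. Consider the component of $O_A(f_A)O_B(f_B)\Psi$ that is orthogonal to the state vector in both copies. It has the form $a\otimes b+b\otimes a$, with

$$
\|a\|^2=\tfrac12\mathcal L_{AA},\qquad \|b\|^2=\tfrac12\mathcal L_{BB},\qquad \langle a,b\rangle=\tfrac12\mathcal L_{AB}.
$$

Its squared norm is $\frac12(\mathcal L_{AA}\mathcal L_{BB}+|\mathcal L_{AB}|^2)\ge|\mathcal L_{AB}|^2$. Since $|\rho_{23}|=\lambda^2|\mathcal L_{AB}|$ at leading order, Eq. (10) follows.

## Appendix B: Optimizing over detector B

**Modulation.** We first show that a non-negative switching function and a constant gap can imitate any complex profile. Let $g$ be a complex, compactly supported Lipschitz function with $|g|\le1$. Choose a smooth $h$ with $0\le h\le1$, equal to one on the support of $g$ and vanishing outside a small neighbourhood of it. Set

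$$
\chi=\tfrac12\left[h+{\rm Re}\,(ge^{-iEt})\right],\qquad\text{so that}\qquad
\chi e^{iEt}=\tfrac14g+\tfrac12he^{iEt}+\tfrac14\bar ge^{2iEt}. \tag{23}
$$

Then $0\le\chi\le1$. As $E\to\infty$, $F(\omega+E)$ decreases to zero. By dominated convergence, the last two terms in (23) tend to zero in the seminorm $\sqrt{\mathcal L}$. Their contributions to $\mathcal M$ vanish by the Riemann–Lebesgue lemma, since $W$ is smooth on spacelike separated supports.

In the limit the detector acts with the profile $g/4$. We may apply this to both detectors, with the gaps tending to infinity in any ratio. If complex profiles $g_A,g_B$ with $|g_j|\le1$ and spacelike supports give the value $\mathcal C$ in Eq. (10), then admissible protocols approach $\mathcal C/16$.

**Density.** The transforms $\hat g$ of functions $g\in C_c^\infty(I)$ are dense in $L^2(F\,d\omega)$. This is a version of the Reeh–Schlieder argument [19, 20]. Suppose that $\phi$ is orthogonal to all of them. By Eq. (5), the function

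$$
\Phi(z)=\int F(\omega)\,\overline{\phi(\omega)}\,e^{-i\omega z}d\omega
$$

is holomorphic for $0<{\rm Im}\,z<\pi$. Its distributional boundary value vanishes on $I$. A function holomorphic in a strip or wedge, whose boundary value vanishes on an open real set, vanishes identically [19, Theorem 2-17]. Hence $\Phi=0$ and $F\phi=0$.

**Proof of Eq. (11).** By Eq. (4), $\mathcal M$ is a linear functional of $\hat f_B\in L^2(F\,d\omega/2\pi)$ whose squared norm is $\mathcal S_A$. This gives $|\mathcal M|^2\le\mathcal S_A\mathcal L_{BB}$. By density, complex profiles supported in $I$ approach equality. The ratio $|\mathcal M|^2/\mathcal L_{BB}$ is unchanged when $f_B$ is rescaled, so by modulation admissible profiles approach equality too.

## Appendix C: Computing the critical gap

Write $E=E_A$ and $\chi=\chi_A$. Let $\langle\cdot\rangle_\chi$ denote the average over $p$ with the even probability density $|\hat\chi(p)|^2/(2\pi\|\chi\|_2^2)$. Condition (12) becomes

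$$
\langle S(E+p)\rangle_\chi>\langle w(p)\rangle_\chi,\qquad w(p):=\tfrac12\left[F(E+p)+F(E-p)\right]\ge F(E). \tag{24}
$$

Consider first the HHI and Unruh states, and put $E_*=\Lambda/2\pi$. As $D\to\infty$,

$$
F^{\rm HHI}(E_*)\simeq\frac{2e^{-2D}}{D},\qquad F^{\rm Unruh}(E_*)\simeq\frac1{4D^2\log D}.
$$

Equations (6)–(8) then give $k\lesssim E_*^3F(E_*)$ and, uniformly for $\omega\ge E_*/2$,

$$
S(\omega)=(1+o(1))\,\frac{E_*F(E_*)}{\omega}\,\vartheta(\omega),\qquad
\vartheta^{\rm HHI}=2\sin^2\omega D,\quad\vartheta^{\rm Unruh}=1. \tag{25}
$$

Since $\ell_A<2D$, the autocorrelation of $\chi$ vanishes at lag $2D$. Thus $\langle e^{2ipD}\rangle_\chi=0$, and in both states

$$
\langle\vartheta(E+p)\rangle_\chi=1. \tag{26}
$$

**Below the threshold.** Put $R=\sqrt{E_*}$. Since $F(E_*-R)\simeq e^{2\pi R}F(E_*)$, we have $k=o(F(E_*-R))$. Equation (13) therefore excludes all $E\le E_*-R$.

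Now let $E_*-R\le E\le E_*-\delta/2\pi$. For $|p|>R$ we have $w(p)\ge\frac12F(E_*-R)$, so $S(E+p)\le k=o(1)\,w(p)$. For $|p|\le R$ we use Eqs. (25) and (26). Together with $w\ge F(E)$, this gives

$$
\langle S(E+p)\rangle_\chi\le(1+o(1))F(E_*)+o(1)\langle w\rangle_\chi\le\left(e^{-\delta}+o(1)\right)\langle w\rangle_\chi .
$$

The errors are independent of $\chi$ and $E$. Hence (24) fails for all large $D$.

**Above the threshold.** Let $E\ge E_*+\delta/2\pi$. Take $\chi$ to be the $m$-fold convolution of $\frac12\mathbf 1_{[-1,1]}$, with $m=\lceil D/2\rceil$. For large $D$ it is Lipschitz, takes values in $[0,1]$, and has support of diameter $2m<2D$.

Its transform is $(\sin p/p)^m$. The corresponding probability density concentrates at $p=0$, and $\int|\hat\chi|^2dp\gtrsim m^{-1/2}$. Keeping only $|p|\le1$ and using Eqs. (25) and (26), we get

$$
\langle S(E+p)\rangle_\chi\ge(1-o(1))\,\frac{E_*F(E_*)}{E}. \tag{27}
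$$

On $|p|\le e^3$ the ratio $F(E+p)/F(E)$ tends uniformly to $e^{-2\pi p}$. This range therefore contributes $(1+o(1))F(E)$ to $\langle F(E+p)\rangle_\chi$. On $|p|>e^3$ we have $|\hat\chi|^2\lesssim e^{-6m}p^{-6}$. Splitting at $p=-E/2$ shows that

$$
\int_{|p|>e^3}F(E+p)\,p^{-6}dp\lesssim F(E/2)+E^{-4}\lesssim E^{-2}.
$$

Consequently,

$$
\langle w\rangle_\chi\le(1+o(1))F(E)+\mathcal O\!\left(\sqrt D\,e^{-3D}E^{-2}\right).
$$

The last term is negligible compared with (27). Moreover, $EF(E)$ is eventually decreasing, so $EF(E)\le(e^{-\delta}+o(1))E_*F(E_*)$. Thus (24) holds for all such $E$ once $D$ is large. This proves (15).

**Boulware state.** Since $|\hat\chi|^2\le2D\|\chi\|_2^2$, the probability density is at most $D/\pi$. Among such densities, the uniform one on $|p|\le\pi/(2D)$ has the smallest mean of $|p|$, namely $\pi/(4D)$. Using $w\ge(|p|-E)/2\pi$, we find for $ED\le(\pi-3)/4$ that

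$$
\langle w\rangle_\chi\ge\frac1{2\pi}\left(\frac\pi{4D}-E\right)\ge\frac3{8\pi D}.
$$

Now consider $\frac12[S(E+p)+S(E-p)]$. For $|p|>E$ one term vanishes, so it is at most $k/2=3/(8\pi D)$. For $|p|\le E$, the bound $S(\omega)\le\omega/\pi$ makes it at most $E/\pi<3/(8\pi D)$. Hence (24) fails.

Finally, the Boulware kernel is homogeneous of degree $-2$. Rescaling $t$ maps admissible protocols at separation $D$ bijectively onto those at separation $1$. It sends $E_j$ to $E_jD$ and preserves $\mathcal L_{jj}$ and $\mathcal M$. Section 4.3, applied at $D=1$, then shows that harvesting is possible whenever $E_AD$ exceeds a constant.

## Appendix D: Bounds on the optimal concurrence

**Upper bounds.** Appendix B gives $|\mathcal M|^2\le k\|f_A\|_2^2\,\mathcal L_{BB}$. Since the two smeared operators commute, the same holds with A and B exchanged. Also $\|f_A\|_2\|f_B\|_2\le\sqrt{\ell_A\ell_B}<D$. It follows that

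$$
|\mathcal M|^2\le kD\sqrt{\mathcal L_{AA}\mathcal L_{BB}}.
$$

The inequality $\sqrt{ay}-y\le a/4$ now gives

$$
\mathcal C_{\max}\le\tfrac12kD. \tag{28}
$$

This proves the upper bounds in (17) and (19). The rest of (17) follows from the rescaling in Appendix C and from section 4.3.

For the Unruh state we improve on (28). Translate time so that the support of $\chi_A$ starts at $t=0$. Put $x=t_A\in[0,\ell_A]$ and $y=D-t_B\in(0,2D-\ell_A)$. The kernel between the detectors is $K(x+y)$, where

$$
K(\eta)=\frac1{2\pi^2\,s_{\rm out}(\eta)\,s_{\rm in}(2D-\eta)},\qquad 0<\eta<2D. \tag{29}
$$

Let $X=6\log D$. For $\eta\ge X$ we have $K(\eta)\lesssim D^{-3}/(2D-\eta)$. The integral of $1/(2D-x-y)$ over the rectangle of allowed $(x,y)$ is at most $2D$.

Use a partition of unity to split $f_A$ into a part supported in $x\le X+1$ and a part supported in $x\ge X$. The first has squared $L^2$ norm at most $X+1$. The second contributes $\mathcal O(D^{-2})$ to $\mathcal M$. We may equally split $f_B$ in the variable $y$. With $L=\min(\mathcal L_{AA},\mathcal L_{BB})$, we obtain

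$$
|\mathcal M|\le\sqrt{k(X+1)L}+\mathcal O(D^{-2}).
$$

Since $L\le\sqrt{\mathcal L_{AA}\mathcal L_{BB}}$, this gives $\mathcal C\le\frac12k(X+1)+\mathcal O(D^{-2})$, which is the upper bound in (18).

**Lower bounds.** By modulation it is enough to use complex profiles. We take a reflected pair,

$$
f_A(t)=g(t),\qquad f_B(t)=\overline{g(D-t)},
$$

with $g$ Lipschitz and supported in $[0,D/2]$. Then $\mathcal L_{AA}=\mathcal L_{BB}=\mathcal L[g]$. The supports are null related at one pair of endpoints. An arbitrarily small delay of A makes them spacelike, and $\mathcal M$ is continuous in the delay.

Expand the two factors of (29) as

$$
\frac1{s_{\rm out}(\eta)}=\sum_{n\ge0}e^{-(n+\frac12)\eta},\qquad
\frac1{s_{\rm in}(2D-\eta)}=\int e^{-q(2D-\eta)}d\mu(q).
$$

Here $\mu$ is Lebesgue measure on $(0,\infty)$ in the Unruh state, and counting measure on $\{\frac12,\frac32,\dots\}$ in the HHI state. With $G(z)=\int g(x)e^{-zx}dx$, we find

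$$
|\mathcal M|=\frac1{2\pi^2}\sum_{n\ge0}\int d\mu(q)\,e^{-2Dq}\left|G(n+\tfrac12-q)\right|^2. \tag{30}
$$

Every term is non-negative, which is an instance of reflection positivity. We keep only $q\le\frac12$. The weight of this range is

$$
\epsilon=\int_{q\le1/2}e^{-2Dq}d\mu(q),\qquad
\epsilon^{\rm Unruh}=\frac{1-e^{-D}}{2D},\quad\epsilon^{\rm HHI}=e^{-D}.
$$

For large $\nu$, consider the chirped pulse

$$
g_0(x)=\Theta(x)\,x^{1+i\nu}e^{-4x+2i\nu x}. \tag{31}
$$

It is Lipschitz and $|g_0|\le1$. Its Laplace transform is $G_0(z)=\Gamma(2+i\nu)\,\zeta^{-2-i\nu}$, with $\zeta=z+4-2i\nu$. Therefore

$$
|G_0(z)|^2=\gamma\,|\zeta|^{-4}e^{2\nu\arg\zeta},\qquad
\gamma=\frac{\pi\nu(1+\nu^2)}{\sinh\pi\nu}\asymp\nu^3e^{-\pi\nu}.
$$

To estimate $\mathcal L[g_0]$, put $z=i\omega$ and distinguish three ranges.

- For $\omega\le\nu$, we have $\arg\zeta\le-\pi/2+4/\nu$, $|\zeta|\ge2\nu-\omega$ and $F\lesssim2\nu-\omega$. The contribution is $\lesssim\gamma\nu^{-2}e^{-\pi\nu}$.
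- For $\nu\le\omega\le2\nu$, we have $\arg\zeta\le0$, $|\zeta|\ge4$ and $F\lesssim\omega e^{-2\pi\omega}$. The contribution is $\lesssim\gamma\nu e^{-2\pi\nu}$.
- For $\omega\ge2\nu$, the same bounds with $\arg\zeta\le\pi/2$ give $\lesssim\gamma\nu e^{-3\pi\nu}$.

For real $z\in[\nu^2,2\nu^2+1]$, on the other hand, $\arg\zeta\ge-2/\nu$ and $|\zeta|\lesssim\nu^2$. We conclude that

$$
\mathcal L[g_0]\lesssim\nu e^{-2\pi\nu},\qquad
|G_0(z)|^2\gtrsim\nu^{-5}e^{-\pi\nu}\quad(\nu^2\le z\le2\nu^2+1). \tag{32}
$$

Let $g$ be $g_0$ cut off smoothly between $D/2-1$ and $D/2$. The difference $g-g_0$ is $\mathcal O(\nu De^{-2D})$ in the norms of $H^1$ and $L^1$. These norms control $\sqrt{\mathcal L}$ and $|G(z)|$ for $z\ge0$, respectively. Hence, for large $D$, the estimates (32) also hold for $g$ whenever $\pi\nu\le3D/2$.

Summing (30) over the integers $n\in[\nu^2,2\nu^2]$, we obtain constants $c_1,c_2>0$ with

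$$
|\mathcal M|-\mathcal L[g]\ \ge\ c_1\epsilon\,\nu^{-3}e^{-\pi\nu}-c_2\,\nu e^{-2\pi\nu}.
$$

Choose $\nu$ to be the large root of $e^{\pi\nu}\nu^{-4}=2c_2/(c_1\epsilon)$. Then $\pi\nu\simeq\log(1/\epsilon)$, so $\pi\nu\le3D/2$ for large $D$. The right-hand side becomes

$$
c_2\,\nu e^{-2\pi\nu}\asymp\frac{\epsilon^2}{\log^7(1/\epsilon)}.
$$

Modulation costs only a factor of 16. This proves the lower bounds in (18) and (19).

## Appendix E: Harvesting in 3+1 dimensions

Let $\mathsf h$ be the one-particle Dirac Hamiltonian that generates $t$ in the 3+1 exterior. In each of the three states, the two fermion two-point functions are the kernels of $e^{\mp it\mathsf h}Q_\pm$. Here $Q_\pm$ commute with $\mathsf h$ and

$$
0\le Q_\pm\le\min(1,e^{\pm2\pi\mathsf h}),
$$

because every mode is either empty or populated at the Hawking temperature.

Replace $t$ by $t-is$ with $0<s<2\pi$. These operators then remain bounded after multiplication by any power of $\mathsf h$. By elliptic regularity, their kernels are smooth and locally bounded in $(s,\mathbf x)$, uniformly in real $t$. In $(s,\mathbf x)$ they solve elliptic systems with analytic coefficients. Bounded solutions of such a system are real analytic, with estimates that depend only on the bound and on the system [21].

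Fix the position $\mathbf y$ of B, and let $W(t,\mathbf x)=\langle O(t,\mathbf x)O(0,\mathbf y)\rangle$. By Wick's theorem, $W$ is bilinear in the kernels above. It is therefore holomorphic for $-2\pi<{\rm Im}\,t<0$. In that strip it is real analytic in $\mathbf x$, uniformly in ${\rm Re}\,t$. Also, the vectors $O(z,\mathbf x)\Psi$ are holomorphic for $0<{\rm Im}\,z<\pi$.

The local spectrum is tempered and decays exponentially at positive frequencies. The modulation argument of Appendix B therefore applies to smooth profiles.

**Failure of harvesting forces a vanishing commutator.** Place A at $\mathbf x$. Suppose that no admissible protocol in two spacelike open windows $I_A,I_B$ has $\mathcal C>0$. By modulation,

$$
|\langle O_A(f)O_B(g)\rangle|\le\|O_A(f)\Psi\|\,\|O_B(g)\Psi\|
$$

for all complex $f\in C_c^\infty(I_A)$ and $g\in C_c^\infty(I_B)$. The correlation thus defines a bounded bilinear form $\mathcal B$ of the vectors $O_A(f)\Psi$ and $O_B(g)\Psi$. We extend it to the whole Hilbert space by continuity and orthogonal projection.

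The function $\mathcal B(O_A(z)\Psi,O_B(z')\Psi)$ is holomorphic for $0<{\rm Im}\,z,\,{\rm Im}\,z'<\pi$. On $I_A\times I_B$ it has the same boundary value as $W(z-z',\mathbf x)$. By the uniqueness theorem quoted in Appendix B, the two functions agree on the wedge $0<{\rm Im}\,z<{\rm Im}\,z'<\pi$.

Setting $z'=i\pi/2$ continues $W(t,\mathbf x)$ holomorphically to $|{\rm Im}\,t|<\pi/2$. The commutator $2i\,{\rm Im}\,W(t,\mathbf x)$ is then real analytic in $t$. It vanishes at spacelike separation, so it vanishes for all $t$.

**The commutator is generically nonzero.** Define

$$
\varphi_a(\mathbf x)={\rm Im}\int e^{-(t-a)^2}\,W(t,\mathbf x)\,dt,\qquad a\in\mathbb R .
$$

Shifting the contour to ${\rm Im}\,t=-1$ shows that $\varphi_a$ is real analytic throughout the exterior.

Suppose that $\varphi_a(\mathbf y)=0$ for every $a$. Then $W(t,\mathbf y)$ is real, so its spectrum is even and decays exponentially at both ends. This would make $W(t,\mathbf y)$ smooth, contradicting the $t^{-6}$ short-distance singularity of the scalar density correlator.

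Hence $\varphi_a(\mathbf y)\ne0$ for some $a$. Harvesting can fail only on the zero set of this analytic function. That set is closed, has measure zero, and meets the radial line through $\mathbf y$ only in isolated points.
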